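\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\wt}{\textnormal{wt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\Gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\title{\textbf{Self-Orthogonal Codes over Large Fields:\\ A Short Proof of the Density Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gluesing-Luerssen and Ravagnani determined the asymptotic proportion of self-orthogonal codes
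with small minimum distance as the field size grows, and deduced that most self-orthogonal codes
are MDS. We give a short proof of their theorem that never computes the number of self-orthogonal
codes. It uses only Witt's theorem, the number of zeros of a quadratic form, and an averaging
identity. The proof also settles the case in which they obtained only bounds: the proportion of
non-MDS codes among the self-dual codes of length $n\ge 6$ is asymptotic to
$\frac12\binom{n}{n/2}q^{-1}$. The same symmetry argument shortens the derivation of their
formula for the average weight distribution of an $\ell$-complementary code.
\end{abstract}

\section{Introduction}

A linear code $C\le\F_q^n$ is \textit{self-orthogonal} if $C\le C^\perp$ for the standard inner
product, and \textit{self-dual} if $C=C^\perp$. Although such codes are rare, their distance
properties tend to be as good as those of arbitrary codes. For fixed $q$ and growing length,
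results of this kind go back to the averaging arguments of~\cite{MST,PP}.

Gluesing-Luerssen and Ravagnani~\cite{GR} studied the opposite regime, in which the length $n$
and the dimension $k$ are fixed and $q$ grows. Their \textit{density theorem}
\cite[Thms.~6.4 and~6.5]{GR} says that, for $4\le d<n$ and $k\le n-d+1$, the proportion of
self-orthogonal codes with minimum distance less than $d$ is asymptotic to
\[
   \binom{n}{d-1}q^{d+k-n-2},
\]
except possibly when $k=d-1=n/2$, where they give an upper and a lower bound. The proof sorts the
ambient spaces into five types and uses the number of self-orthogonal codes for each type. It
continues with M\"obius inversion in a subspace lattice and inclusion-exclusion over supports,
and it needs a second round of estimates for the MDS case. Wang and Luo~\cite{WL} follow the same
route for the Hermitian inner product. We know of no other proof.

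In this paper we avoid all of these computations. By symmetry, almost all isotropic vectors are
equally likely to lie in a random self-orthogonal code. This probability is therefore the size of
the code divided by the number of isotropic vectors, up to a small error. The same reasoning,
applied once more, shows that a code containing one word of low weight rarely contains an
independent one. The exception is $k=d-1=n/2$, where duality forces a second word on the
complementary support. This produces a factor $1/2$ and closes the gap left in~\cite{GR}.

The ingredients have well-known sources. Averaging over the codes that contain a given vector is
the method of~\cite{MST,PP}. Counting by means of Witt's theorem is classical, as is the passage
to an alternating form in characteristic two; see~\cite{Ish} for a recent use of both in coding
theory. Our averaging identity is Aldous's \textit{harmonic mean formula}~\cite{Ald}. Two
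observations come from~\cite{GR}: orthogonality saves a factor $q$ for words with overlapping
supports (proof of Thm.~6.5(a) there), and two words of low weight can span the all-one vector
only if they have repeated entries (Lemma~6.3 there). We prove what we need of both, and no
result of~\cite{GR} is assumed.

\paragraph*{Outline.}
Section~\ref{sec:2} contains two lemmas, one on counting and one on symmetry.
In Section~\ref{sec:3} we prove the density theorem in all cases at once, with an error term.
Section~\ref{sec:4}, which is independent of Section~\ref{sec:3}, applies the symmetry lemma to
the other principal result of~\cite{GR}, the formula for the average weight distribution.

\section{Isotropic Vectors and Self-Orthogonal Subspaces}\label{sec:2}

We begin by fixing terminology and then establish the two facts about the standard inner product
on which the paper rests.

\begin{notation}
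Let $q$ be a prime power and $n\ge3$. We write $\Sigma_q(n,k)$ for the set of self-orthogonal
$k$-dimensional codes in $\F_q^n$, and $\sigma_q(n,k)$ for its size. The Hamming weight is $\wt$,
and $d(C)$ is the minimum distance of $C$. For $S\subseteq\{1,\dots,n\}$ with complement $S^c$,
let $\F_q^n(S)$ be the span of the unit vectors $e_i$ with $i\in S$. A vector $v$ is
\textbf{isotropic} if $v\cdot v=0$, and $z(D)$ is the number of isotropic vectors in a subspace
$D$. With $\one$ the all-one vector, set
\[
   R=\spn{\one}\ \text{ if $q$ and $n$ are both even},\qquad R=\{0\}\ \text{ otherwise}.
\]
Estimates refer to $q\to\infty$, and implied constants depend only on $n$. We abbreviate
$f=g\,(1+O(q^{-1}))$ to $f\approx g$.
\end{notation}

For even $q$ we have $v\cdot v=(v\cdot\one)^2$, so the isotropic vectors form the hyperplane
$\one^\perp$. For odd $q$, a non-degenerate quadratic form in $\rho$ variables has $q^{\rho-1}$
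zeros if $\rho$ is odd, and $q^{\rho-1}\pm(q-1)q^{\rho/2-1}$ zeros if $\rho$ is even; see
\cite[Thms.~6.26 and~6.27]{LN}.

\begin{lemma}\label{lem:count}
Let $D\le\F_q^n$ have dimension $r$ and contain a non-isotropic vector.
\begin{itemize}
\item[(a)] We have $z(D)\le 2q^{r-1}$.
\item[(b)] If $D/(D\cap D^\perp)$ has dimension at least $3$, then $z(D)\approx q^{r-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a\in D$ be non-isotropic. For each $v$, the polynomial
$(v+\lambda a)\cdot(v+\lambda a)$ has degree $2$ in $\lambda$. Hence each coset of $\spn a$
contains at most two isotropic vectors.

(b) For even $q$, the isotropic vectors form a hyperplane of $D$. For odd $q$, the form
$v\cdot v$ descends to a non-degenerate form on $D/(D\cap D^\perp)$ in $\rho\ge3$ variables.
It has $\approx q^{\rho-1}$ zeros, and each of them lifts to $q^{r-\rho}$ vectors of $D$.
\end{proof}

The second lemma relies on the following classical result.

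\begin{theorem}[Witt; see {\cite[Thm.~3.9]{Art}}]\label{thm:witt}
Let $H_1,H_2$ be isometric finite-dimensional spaces with non-degenerate bilinear forms that are
alternating, or symmetric in odd characteristic. Every isometry from a subspace of $H_1$ onto a
subspace of $H_2$ extends to an isometry $H_1\to H_2$.
\end{theorem}

\begin{lemma}\label{lem:sym}
Let $U_1,U_2\le\F_q^n$ be self-orthogonal subspaces of the same dimension, both meeting $R$
trivially. Then $U_1$ and $U_2$ lie in equally many codes of $\Sigma_q(n,k)$.
\end{lemma}

\begin{proof}
Let $H=\F_q^n$ if $q$ is odd and $H=\one^\perp$ if $q$ is even. In the latter case the form is
alternating on $H$. In both cases $H$ contains every self-orthogonal code, and $H\cap H^\perp=R$.
Choose complements $H_i\ge U_i$ of $R$ in $H$. Each is isometric to the non-degenerate space
$H/R$. Any linear bijection $U_1\to U_2$ is an isometry, so it extends to an isometry
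$H_1\to H_2$ by Theorem~\ref{thm:witt}. Extending further by the identity on $R$ gives an
isometry of $H$, which permutes $\Sigma_q(n,k)$ and maps $U_1$ to $U_2$.
\end{proof}

\section{Density Results for Self-Orthogonal Codes}\label{sec:3}

We can now prove the main result. In this section $1\le k\le n/2$, and $q$ runs through the prime
powers for which $\Sigma_q(n,k)$ is non-empty.

\begin{theorem}\label{thm:main}
Let $4\le d\le n-k+1$. Set $m=2$ if $k=d-1=n/2$, and $m=1$ otherwise. Then
\[
   \frac{|\{C\in\Sigma_q(n,k)\mid d(C)\le d-1\}|}{\sigma_q(n,k)}
   =\frac1m\binom{n}{d-1}q^{d+k-n-2}\,\big(1+O(q^{-1})\big).
\]
\end{theorem}

\begin{proof}
Put $t=d-1$, so that $3\le t\le n-k$. Let $L$ be the set of nonzero isotropic vectors of weight
at most $t$. Note that $L\cap R=\emptyset$ because $t<n$. Choose $C\in\Sigma_q(n,k)$ uniformly at
random and let $X=|C\cap L|$. The proportion to be estimated is $\Prob(X>0)$.

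\medskip\noindent
1) \textit{The size of $L$.} Call $u\in L$ \textbf{generic} if $\wt(u)=t$ and
$u_i^2+u_j^2\ne0$ for all distinct $i,j$ in its support. For a $t$-set $S$, the space $\F_q^n(S)$
has $\approx q^{t-1}$ isotropic vectors by Lemma~\ref{lem:count}(b). Those that are not generic
satisfy $u_i=\lambda u_j$ for some distinct $i,j\in S$ and some root $\lambda$ of
$\lambda(\lambda^2+1)$. These equations define $O(1)$ hyperplanes of $\F_q^n(S)$. Each contains
a non-isotropic vector, namely $e_h$ with $h\in S\setminus\{i,j\}$. By
Lemma~\ref{lem:count}(a), therefore,
\begin{equation}\label{e:L}
   L\text{ has }\approx\binom nt q^{t-1}\text{ generic elements and }O(q^{t-2})\text{ others.}
\end{equation}
If $k=1$, then $\Prob(X>0)=|L|/(z(\F_q^n)-1)\approx\binom nt q^{t-n}$, as claimed. From now on
let $k\ge2$, so that $t\le n-2$ and $n\ge5$.

\medskip\noindent
2) \textit{One codeword.} By Lemma~\ref{lem:sym}, the probability $p=\Prob(u\in C)$ is the same
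for all isotropic $u\notin R$. Summing over these $u$ gives
$p\,(z(\F_q^n)-|R|)=\E|C\setminus R|$, which lies between $q^k-q$ and $q^k$. Thus
Lemma~\ref{lem:count}(b) yields
\begin{equation}\label{e:p}
   p\approx q^{k-n+1}.
\end{equation}

\noindent
3) \textit{Further codewords.} Fix a generic $u$ with support $S$. We claim that
\begin{equation}\label{e:claim}
   \Prob\big(X\neq m(q-1)\bigm| u\in C\big)=O(q^{-1}).
\end{equation}
Let $M$ consist of the vectors in $L\cap u^\perp$ that lie outside $\spn u$ and, if $m=2$, also
outside $\F_q^n(S^c)$.

Suppose that $u\in C$ and $C\cap M=\emptyset$. If $m=1$, then $X=q-1$ because $C\le u^\perp$.
If $m=2$, then $C\cap L$ consists of the nonzero vectors of $\spn u$ and of $C\cap\F_q^n(S^c)$.
In particular $C\cap\F_q^n(S)=\spn u$. Taking duals and using $C=C^\perp$ gives
$C+\F_q^n(S^c)=u^\perp$. Both summands have dimension $n/2$, so they meet in dimension $1$, and
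$X=2(q-1)$. It thus suffices to bound the conditional probability that $C$ meets $M$.

First, we show that
\begin{equation}\label{e:M}
   |M|=O(q^{n-k-2}).
\end{equation}
For $t<n-k$ this follows from~\eqref{e:L}. If $t=n-k$, then $t>n/2$ or $m=2$. In either case
each vector of $M$ lies in $\F_q^n(T)\cap u^\perp$ for some $t$-set $T$ that meets $S$. This
space has dimension $t-1$. For $i\in S\cap T$ and $j\in T\setminus\{i\}$ it contains
$u_je_i-u_ie_j$, which is non-isotropic since $u_i^2+u_j^2\ne0$.
Now Lemma~\ref{lem:count}(a) gives~\eqref{e:M}.

Next, let $N$ be the set of isotropic vectors in $u^\perp\setminus(\spn u+R)$. Then
$M\subseteq N$. Otherwise $q$ is even and some $v\in M$ equals $\alpha u+\beta\one$ with
$\beta\ne0$. As $t\le n-2$, the vector $v$ vanishes in two positions $i,j$. This forces
$u_i=u_j\ne0$ and $u_i^2+u_j^2=0$, contrary to the choice of $u$.

For $v\in N$, the plane $\spn{u,v}$ is self-orthogonal and meets $R$ trivially. By
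Lemma~\ref{lem:sym}, the probability $p'=\Prob(v\in C\mid u\in C)$ is the same for all $v\in N$,
and hence $p'|N|\le q^k$. Lemma~\ref{lem:count}(b) applies to $u^\perp$, because
$\dim(u^\perp/\spn u)=n-2\ge3$ and $u_je_i-u_ie_j\in u^\perp$ is non-isotropic for distinct
$i,j\in S$. So $|N|\ge z(u^\perp)-q^2\approx q^{n-2}$, and $p'=O(q^{k-n+2})$.

If $C$ meets $M$, it does so in at least $q-1$ vectors. The conditional probability of this event
is therefore at most $p'|M|/(q-1)=O(q^{-1})$, which proves~\eqref{e:claim}.

\medskip\noindent
4) \textit{Averaging.} The sum $\sum_{u\in C\cap L}1/X$ equals $1$ if $X>0$ and is empty
otherwise. Taking expectations,
\[
   \Prob(X>0)=p\sum_{u\in L}\E\big[\,1/X\bigm|u\in C\,\big].
\]
Since $u\in C$ implies $X\ge q-1$, every term is at most $1/(q-1)$. By~\eqref{e:claim}, the term
of a generic $u$ is $\approx1/(mq)$. With~\eqref{e:L} and~\eqref{e:p} we obtain
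\[
   \Prob(X>0)\approx q^{k-n+1}\cdot\binom nt q^{t-1}\cdot\frac1{mq}
   =\frac1m\binom n{d-1}q^{d+k-n-2}.\qedhere
\]
\end{proof}

A code is \textbf{MDS} if its minimum distance is $n-k+1$, the largest possible value. Choosing
$d=n-k+1$ gives the following.

\begin{corollary}
Let $n-k\ge3$. The proportion of non-MDS codes in $\Sigma_q(n,k)$ is
\[
   \binom nk q^{-1}+O(q^{-2})\ \text{ if }k<n/2,\qquad
   \frac12\binom nk q^{-1}+O(q^{-2})\ \text{ if }k=n/2.
\]
In particular, the proportion of MDS codes tends to $1$.
\end{corollary}

\begin{remark}
The case $m=1$ of Theorem~\ref{thm:main} contains \cite[Thms.~6.4 and~6.5(a)]{GR}, without their
hypothesis $d<n$. For $m=2$, \cite[Thm.~6.5(b)]{GR} places the proportion asymptotically between
$\binom n{d-2}q^{-2}$ and $\binom n{d-1}q^{-1}$. Theorem~\ref{thm:main} implies both bounds and
shows that the true value is half the upper one. The hypothesis $d\ge4$ cannot be dropped, since
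for $q\equiv3\pmod4$ no isotropic vector has weight $1$ or $2$.
\end{remark}

\section{Average Weight Distributions}\label{sec:4}

A code $C$ is \textbf{$\ell$-complementary} if $\dim(C\cap C^\perp)=\ell$. Extending a result of
Pless and Sloane~\cite{PS}, the aggregate weight distribution of these codes was computed in
\cite[Thm.~4.8]{GR} by reduction to the self-orthogonal case. We keep that reduction, whose
inversion step is already in Sendrier's work~\cite{Sen}, and only write it more compactly. The
simplification lies in the self-orthogonal case, where Lemma~\ref{lem:sym} and a standard
character sum replace \cite[Props.~4.4,~4.6 and Cor.~4.7]{GR}.

\begin{notation}
For $A\subseteq\F_q^n$ let $W_A=\sum_{v\in A}x^{n-\wt(v)}y^{\wt(v)}$. Let $E_{k,\ell}$ be the sum
of $W_C$ over all $\ell$-complementary $k$-dimensional codes $C$, and put $E_s=E_{s,s}$. Let $w$
be the largest dimension of a self-orthogonal code. For a polynomial $F$ set
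$F^*(x,y)=F(x+(q-1)y,\,x-y)$. The coefficient $\Gauss ab$ is $0$ unless $0\le b\le a$.
\end{notation}

As in~\cite{GR}, the formulas involve the numbers $\sigma_q(n,s)$, which are known
from~\cite{Pl}. We use two textbook facts. The MacWilliams identity states that
$W_{U^\perp}=q^{-s}W_U^*$ for a code $U$ of dimension $s$; see \cite[Ch.~5]{MS}. For a
non-trivial additive character $\psi$ of $\F_q$, the Gauss sums
$g_\lambda=\sum_{a\in\F_q}\psi(\lambda a^2)$ with $\lambda\neq0$ vanish if $q$ is even. If $q$ is
odd, they take the two values $\pm\gamma$ equally often, where $\gamma^2=(-1)^{(q-1)/2}q$; see
\cite[Ch.~5]{LN}. We set $\gamma=0$ for even $q$.

\begin{proposition}\label{prop:so}
The weight enumerator of the set of isotropic vectors is
\[
  Z=\frac1q\big(x+(q-1)y\big)^n
   +\frac{q-1}{2q}\Big(\big(x+(\gamma-1)y\big)^n+\big(x-(\gamma+1)y\big)^n\Big).
\]
For $0\le s\le w$, let $\mu_s=\sigma_q(n-1,s-1)$ if $R\ne\{0\}$ and $s\ge1$, and $\mu_s=0$
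otherwise. Then
\[
  E_s=\sigma_q(n,s)\,x^n+(q-1)\mu_s\,y^n
   +\frac{(q^s-1)\sigma_q(n,s)-(q-1)\mu_s}{Z(1,1)-|R|}\,(Z-W_R).
\]
\end{proposition}

\begin{proof}
The indicator of $v\cdot v=0$ is $q^{-1}\sum_\lambda\prod_i\psi(\lambda v_i^2)$. Hence
$Z=q^{-1}\sum_\lambda(x+(g_\lambda-1)y)^n$, where $g_0=q$. This is the first formula.

The zero vector lies in all codes of $\Sigma_q(n,s)$. If $R\ne\{0\}$, then $\one$ is orthogonal
to every isotropic vector. So the self-orthogonal codes containing $\one$ are exactly the spaces
$\spn\one\oplus C'$ with $C'\le\F_q^n(\{1,\dots,n-1\})$ self-orthogonal, and $\mu_s$ of them have
dimension $s$. By Lemma~\ref{lem:sym}, all isotropic vectors outside $R$ lie in the same number
$c$ of codes. Thus $E_s=\sigma_q(n,s)x^n+(q-1)\mu_sy^n+c\,(Z-W_R)$. Finally,
$E_s(1,1)=q^s\sigma_q(n,s)$ determines $c$, since $Z(1,1)\ge q^2>|R|$ for $n\ge3$.
\end{proof}

\begin{theorem}[{\cite[Thm.~4.8]{GR}}]\label{thm:weights}
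Let $0\le\ell\le k\le n$. With $a_s=\Gauss{n-2s}{k-s}$ and $b_s=\Gauss{n-2s-1}{k-s-1}$ we have
\[
   E_{k,\ell}=\sum_{s=\ell}^w(-1)^{s-\ell}q^{\binom{s-\ell}2}\Gauss s\ell
   \Big((a_s-b_s)E_s+q^{-s}b_sE_s^*\Big).
\]
\end{theorem}

\begin{proof}
For $0\le h\le w$, the $q$-binomial theorem gives
\[
   \sum_{s=\ell}^w(-1)^{s-\ell}q^{\binom{s-\ell}2}\Gauss s\ell\Gauss hs
   =\Gauss h\ell\prod_{j=0}^{h-\ell-1}(1-q^j),
\]
which is $1$ for $h=\ell$ and $0$ otherwise. Take $h=\dim(C\cap C^\perp)$, multiply by $W_C$, and
sum over all $k$-dimensional codes $C$. The factor $\Gauss hs$ counts the $U\in\Sigma_q(n,s)$
with $U\le C\le U^\perp$. For fixed $U$, a vector of $U$ lies in $a_s$ such codes $C$, and a
vector of $U^\perp\setminus U$ lies in $b_s$ of them. So the sum of their weight enumerators is
$(a_s-b_s)W_U+b_sW_{U^\perp}$. Apply the MacWilliams identity and sum over $U$.
\end{proof}

The coefficient of $x^{n-i}y^i$ in $(x^{n-j}y^j)^*$ is the Krawtchouk coefficient
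$\sum_r(-1)^r(q-1)^{i-r}\binom jr\binom{n-j}{i-r}$. Comparing coefficients in
Theorem~\ref{thm:weights} therefore gives the formula exactly as stated in~\cite{GR}, and
division by the coefficient of $x^n$ gives the average. The Krawtchouk sums can in fact be
avoided: by Proposition~\ref{prop:so}, $E_s$ is a combination of at most five $n$-th powers of
linear forms, and so is $E_s^*$.

\begin{thebibliography}{99}

\bibitem{Ald} D.~Aldous. The harmonic mean formula for probabilities of unions: applications to
sparse random graphs. \textit{Discrete Math.}, 76:167--176, 1989.

\bibitem{Art} E.~Artin. \textit{Geometric Algebra}. Interscience, 1957.

\bibitem{GR} H.~Gluesing-Luerssen and A.~Ravagnani. $\ell$-Complementary subspaces and codes in
finite bilinear spaces. arXiv:2212.07777, 2022.

\bibitem{Ish} K.~Ishizuka. Uniform sampling of linear codes with prescribed hull dimension.
arXiv:2611.03578, 2026.

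\bibitem{LN} R.~Lidl and H.~Niederreiter. \textit{Finite Fields}. Cambridge University Press,
2nd edition, 1997.

\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane. \textit{The Theory of Error-Correcting
Codes}. North-Holland, 1977.

\bibitem{MST} F.~J. MacWilliams, N.~J.~A. Sloane, and J.~G. Thompson. Good self dual codes
exist. \textit{Discrete Math.}, 3:153--162, 1972.

\bibitem{Pl} V.~Pless. The number of isotropic subspaces in a finite geometry.
\textit{Atti Accad. Naz. Lincei Rend.}, 39:418--421, 1965.

\bibitem{PP} V.~Pless and J.~N. Pierce. Self-dual codes over $GF(q)$ satisfy a modified
Varshamov--Gilbert bound. \textit{Information and Control}, 23:35--40, 1973.

\bibitem{PS} V.~Pless and N.~J.~A. Sloane. On the classification and enumeration of self-dual
codes. \textit{J. Combin. Theory Ser. A}, 18:313--335, 1975.

\bibitem{Sen} N.~Sendrier. On the dimension of the hull. \textit{SIAM J. Discrete Math.},
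10:282--293, 1997.

\bibitem{WL} J.~Wang and J.~Luo. Linear codes with certain dimension of Hermitian hulls.
arXiv:2512.12519, 2025.

\end{thebibliography}
\end{document}
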